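\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemm}[Theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Hl}{H_{\infty,\ell}^{\lambda}[\re>0]}

\begin{document}

\title[Uniform Riesz approximation]{Uniform Riesz approximation by analytic continuation in the order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a frequency $\lambda$ and $\ell\ge0$, let $\Hl$ be the space of holomorphic functions on the right half-plane that are $O((1+|s|)^\ell)$ and are generated by a Riesz summable $\lambda$-Dirichlet series. Defant and Schoolmann proved that the Riesz means of any order $k>\ell$ are uniformly bounded operators on this space, and that after a translation they converge in norm, uniformly on bounded sets.

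We give a short proof of both statements which assumes nothing from the theory of Riesz summation. For large $k$, Perron's formula follows from the case of finite sums by dominated convergence. Both of its sides are holomorphic in $k$, so it holds for all $k>\ell$.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

A general Dirichlet series $D=\sum a_ne^{-\lambda_ns}$, built on a frequency $0\le\lambda_1<\lambda_2<\dots\to\infty$, may determine a holomorphic function far beyond the half-plane on which it converges. As long as this function grows at most polynomially, it can be recovered from the Riesz means
\[
R_x^{\lambda,k}(D)(s)=\sum_{\lambda_n<x}a_ne^{-\lambda_ns}\Big(1-\frac{\lambda_n}{x}\Big)^k,\qquad x>0,
\]
of a sufficiently large order $k$. This principle is due to M.~Riesz. Our aim is a simple proof of its uniform version, which is the main result of Defant and Schoolmann in \cite{DS}.

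We use their terminology. The series $D$ is a \emph{$\lambda$-Riesz germ} of a holomorphic function $f\colon[\re>0]\to\C$ if there are $m,\sigma\ge0$ with
\begin{equation}\label{germ}
f(s)=\lim_{y\to\infty}R_y^{\lambda,m}(D)(s),\qquad s\in[\re>\sigma].
\end{equation}
For $\ell\ge0$, the space $\Hl$ consists of the functions $f$ which have such a germ and satisfy
\[
\|f\|_{\infty,\ell}=\sup_{\re s>0}\frac{|f(s)|}{(1+|s|)^\ell}<\infty .
\]
The germ is determined by $f$, as our proof will show again, and one writes $R_x^{\lambda,k}(f)$ for its Riesz means. Note that the limit in \eqref{germ} is only pointwise, and that $m$ may be much larger than $\ell$.

\bigskip
\noindent{\bf Background.}
In this language, the theorem of Riesz \cite[Theorem~41]{HR} says that $R_x^{\lambda,k}(f)\to f$ pointwise on $[\re>0]$ whenever $f\in\Hl$ and $k>\ell$; see \cite[Section~3.5]{DS} for the relation to the original wording. For bounded functions generated by a somewhere convergent series, a maximal inequality and uniform convergence on smaller half-planes are proved in \cite[Proposition~3.4]{Sc} and \cite[Lemma~3.1]{Ba}.

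Such results rest on a formula of Perron's type, which expresses the Riesz means as integrals of $f$ along vertical lines. If $D$ converges absolutely somewhere, the formula comes from termwise integration; see the proof of \cite[Theorem~9]{BK} for ordinary Dirichlet series. For an arbitrary frequency there need be no point of absolute convergence, and establishing the formula is the real difficulty.

\bigskip
\noindent{\bf Main results.}
We prove the following two statements, which are \cite[Theorems~3.6 and~3.7]{DS}.

\begin{Theo}[Defant--Schoolmann]\label{main}
Let $\lambda$ be any frequency and $k>\ell\ge0$.
\begin{itemize}
\item[(i)] There is $C=C(k,\ell,\lambda)$ such that every $f\in\Hl$ satisfies
\[
\sup_{x>0}\|R_x^{\lambda,k}(f)\|_{\infty,\ell}\le C\|f\|_{\infty,\ell}.
\]
\item[(ii)] If $M\subset\Hl$ is bounded and $u>0$, then
\[
\lim_{x\to\infty}\,\sup_{f\in M}\|f(u+\cdot)-R_x^{\lambda,k}(f)(u+\cdot)\|_{\infty,\ell}=0 .
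\]
\end{itemize}
\end{Theo}

Part (ii) contains the pointwise theorem stated above. As a supplement, we show in Proposition~\ref{rate} that the error in (ii) is $O(1/x)$, and that this rate is optimal.

\bigskip
\noindent{\bf Comparison of proofs.}
The argument in \cite{DS} starts from the theorem of Hardy and Riesz that represents the Riesz sum of a Dirichlet series by a Laplace transform (\cite[Theorems~23 and~24]{HR}, \cite[Theorem~2.9]{DS}). Perron's formula is reached by inverting this transform, shifting the contour, and differentiating to lower the order. Part (ii) then uses further estimates from the long appendix of \cite{DS}.

The simplest earlier proof of (i) that we know is due to Debrouwere and Tranoy \cite[Theorem~4.1]{DT}. They quote the consistency theorem and the same Laplace representation, for which integer orders suffice in their argument. From these they derive a version of Saksman's convolution formula for test functions by Plancherel's identity, and extend it by mollification. They apply it to a compactly supported extension of the Riesz weight, whose Fourier transform is controlled by a lemma of Helson \cite{He}; see \cite[Proposition~3.1 and Lemma~4.3]{DT}.

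Our proof uses no Laplace representation of $f$, no contour shift, no Plancherel identity, and no mollifier or cut-off function. The point is that \emph{it suffices to prove Perron's formula for very large $k$}, because the identity theorem then gives it for all $k>\ell$. We can therefore afford any loss in the order, and the only estimate needed to derive the formula is a crude polynomial majorant, obtained from Taylor's formula.

The individual tools are old. Lemma~\ref{order} is the first consistency theorem \cite[Theorem~16]{HR}, with its usual proof. The identity behind Lemma~\ref{majorant} is the repeated partial integration of \cite{HR}, which also appears in \cite{DS} and \cite{DT}. The estimate leading from Perron's formula to (i) is that of \cite{DS}, and (ii) is an approximate identity argument, as in \cite[Lemma~3.1]{Ba} for $\ell=0$. Continuation with respect to an order is familiar from fractional integration \cite{Ri}. Our contribution is to combine it with the majorant so as to bypass the representation theorem.

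\bigskip
\noindent{\bf Structure of the article.}
Section~\ref{large} contains two lemmas on Riesz means. In Section~\ref{spaces} we prove Perron's formula, then the maximal inequality, and then the approximation theorem.

\section{\bf Riesz means of large order}\label{large}

In this section $D=\sum a_ne^{-\lambda_ns}$ is an arbitrary $\lambda$-Dirichlet series.

\subsection{Raising the order}

A mean of higher order is an average of means of lower order, and so it inherits their limit.

\begin{Lemm}\label{order}
Let $q>m\ge0$ and $s\in\C$. If $R_y^{\lambda,m}(D)(s)$ converges as $y\to\infty$, then $R_y^{\lambda,q}(D)(s)$ is bounded in $y>0$ and has the same limit.
\end{Lemm}

\begin{proof}
Put $\beta=\int_0^1t^m(1-t)^{q-m-1}dt$. For $0\le a<1$, an affine substitution gives $\int_a^1(t-a)^m(1-t)^{q-m-1}dt=\beta(1-a)^q$. We take $a=\lambda_n/y$, multiply by $a_ne^{-\lambda_ns}$, and sum over $\lambda_n<y$:
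\[
R_y^{\lambda,q}(D)(s)=\frac1\beta\int_0^1R_{ty}^{\lambda,m}(D)(s)\,t^m(1-t)^{q-m-1}\,dt .
\]
The function $y\mapsto R_y^{\lambda,m}(D)(s)$ is bounded on each interval $(0,Y]$ and converges at infinity, so it is bounded. This gives the first claim, and the second follows by dominated convergence.
\end{proof}

\subsection{A polynomial majorant}

At the price of one unit in the order, a bound at a single point spreads to a half-plane.

\begin{Lemm}\label{majorant}
Let $N\ge1$ be an integer, and suppose that $|R_t^{\lambda,N-1}(D)(s_0)|\le A$ for all $t>0$. Then for $y\ge1$ and $\re w>0$
\[
|R_y^{\lambda,N}(D)(s_0+w)|\le A\Big(\frac{N+|w|}{\re w}\Big)^N .
\]
\end{Lemm}

\begin{proof}
The function $\varphi(t)=e^{-wt}(1-t/y)^N$ has a zero of order $N$ at $y$. Hence Taylor's formula at $y$ reads
\[
\varphi(\lambda_n)=\frac{(-1)^N}{(N-1)!}\int_{\lambda_n}^y(t-\lambda_n)^{N-1}\varphi^{(N)}(t)\,dt .
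\]
Multiplying by $a_ne^{-\lambda_ns_0}$ and summing over $\lambda_n<y$, we get
\[
R_y^{\lambda,N}(D)(s_0+w)=\frac{(-1)^N}{(N-1)!}\int_0^yR_t^{\lambda,N-1}(D)(s_0)\,t^{N-1}\varphi^{(N)}(t)\,dt .
\]
On $[0,y]$ the $j$th derivative of $(1-t/y)^N$ has modulus at most $N^j$, so Leibniz's rule gives $|\varphi^{(N)}(t)|\le(N+|w|)^Ne^{-t\re w}$ there. Now use $\int_0^\infty t^{N-1}e^{-t\re w}dt=(N-1)!\,(\re w)^{-N}$.
\end{proof}

\begin{Rema}
The abstract of \cite{DS} asks for the limit \eqref{germ} only on a non-empty open set $U\subset[\re>0]$. This defines the same germs. Indeed, take $s_0\in U$ and an integer $N>m+1$. By the two lemmas, the means $R_y^{\lambda,N}(D)$, $y\ge1$, converge to $f$ on $U$ and are locally uniformly bounded on $[\re>\re s_0]$. By Vitali's theorem they converge to $f$ on this half-plane.
\end{Rema}

\section{\bf Riesz means of order $k>\ell$}\label{spaces}

From now on we abbreviate $z=1+it$ for $t\in\R$, so that $|z|\ge1$. For complex $k$ with $\re k>0$ we put
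\[
K_k(t)=\frac{\Gamma(k+1)}{2\pi}\,\frac{e^{z}}{z^{k+1}},
\]
with the principal branch of the power. For real $k>0$ we have Laplace's classical integral
\begin{equation}\label{laplace}
\int_\R e^{-az}K_k(t)\,dt=(1-a)_+^k,\qquad a\in\R,
\end{equation}
where $v_+=\max\{v,0\}$. This is the Fourier inversion formula at $v=1-a$ for the continuous integrable function $v_+^ke^{-v}$, whose Fourier transform $\Gamma(k+1)z^{-k-1}$ is integrable.

Since $1+|s+z/x|\le(1+1/x)(1+|s|)|z|$, every $f\in\Hl$ satisfies
\begin{equation}\label{growth}
\Big|f\Big(s+\frac zx\Big)\Big|\le\|f\|_{\infty,\ell}\Big(1+\frac1x\Big)^\ell(1+|s|)^\ell|z|^\ell,\qquad \re s>0,\ x>0 .
\end{equation}

\subsection{Perron's formula by continuation}

The next theorem is the formula of \cite[Theorem~3.5]{DS}, taken on the line $[\re=1/x]$.

\begin{Theo}\label{perron}
Let $D$ be a $\lambda$-Riesz germ of $f\in\Hl$. Then for all $k>\ell$, $x>0$ and $s\in[\re>0]$
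\begin{equation}\label{P}
R_x^{\lambda,k}(D)(s)=\int_\R f\Big(s+\frac zx\Big)K_k(t)\,dt .
\end{equation}
\end{Theo}

\begin{proof}
Fix $x>0$. With $m$ and $\sigma$ as in \eqref{germ}, choose a real $s_0>\sigma$ and an integer $N>\max\{m+1,\ell\}$.

\smallskip
\noindent\emph{Step 1: $k>N$ and $\re s>s_0$.}
Let $P_y=R_y^{\lambda,N}(D)$, where $y>\max\{1,x\}$. We apply \eqref{laplace} with $a=\lambda_n/x$ to each of the finitely many terms of $P_y$ and obtain
\[
\sum_{\lambda_n<x}a_ne^{-\lambda_ns}\Big(1-\frac{\lambda_n}{y}\Big)^N\Big(1-\frac{\lambda_n}{x}\Big)^k
=\int_\R P_y\Big(s+\frac zx\Big)K_k(t)\,dt .
\]
As $y\to\infty$, the left side tends to $R_x^{\lambda,k}(D)(s)$, and $P_y(s+z/x)\to f(s+z/x)$ by Lemma~\ref{order} with $q=N$. The same lemma with $q=N-1$ shows that Lemma~\ref{majorant} applies at $s_0$. Hence $|P_y(s+z/x)|\le c|z|^N$ with $c$ independent of $y$ and $t$. Since $|z|^NK_k(t)$ is integrable, dominated convergence gives \eqref{P}.

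\smallskip
\noindent\emph{Step 2: continuation.}
Now allow $k$ to be complex. The left side of \eqref{P} is a finite sum, and is entire in $s$ and in $k$. Because of \eqref{growth} and
\[
|z^{-k-1}|\le e^{\pi|\im k|/2}\,|z|^{-\re k-1},
\]
the integral on the right converges locally uniformly for $\re s>0$, $\re k>\ell$, and so it is holomorphic in each of the two variables there. For each real $k>N$, Step~1 and the identity theorem in $s$ give \eqref{P} on all of $[\re>0]$. For each $s\in[\re>0]$, the identity theorem in $k$ then extends \eqref{P} from the ray $k>N$ to the half-plane $\re k>\ell$.
\end{proof}

The right side of \eqref{P} depends only on $f$, and the functions $e^{-\lambda_ns}$ are linearly independent. So the germ of $f$ is unique, which justifies the notation $R_x^{\lambda,k}(f)$.

\subsection{The maximal inequality}

For real $k>\ell$ we have, using $|z|\ge\max\{1,|t|\}$,
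\begin{equation}\label{moment}
B:=\int_\R|z|^\ell|K_k(t)|\,dt\le\frac{e\,\Gamma(k+1)}{\pi}\Big(1+\frac1{k-\ell}\Big)<\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By \eqref{P} and \eqref{growth},
\[
\|R_x^{\lambda,k}(f)\|_{\infty,\ell}\le B\Big(1+\frac1x\Big)^\ell\|f\|_{\infty,\ell}.
\]
Let $\mu$ be the smallest positive member of $\lambda$. For $0<x\le\mu$ the mean $R_x^{\lambda,k}(f)$ is the constant term of the germ (zero if $\lambda_1>0$), and so it equals $R_\mu^{\lambda,k}(f)$. Therefore we may take $C=B(1+1/\mu)^\ell$.
\end{proof}

\subsection{Uniform approximation}

The translation by $u$ makes room for Cauchy's estimate, which supplies the uniformity in $f$.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By homogeneity we may take for $M$ the unit ball. Let $f\in M$, $x\ge1$ and $\re s>0$. The case $a=0$ of \eqref{laplace} says that $K_k$ has integral $1$, so \eqref{P} gives
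\begin{equation}\label{difference}
R_x^{\lambda,k}(f)(u+s)-f(u+s)=\int_\R\Big(f\Big(u+s+\frac zx\Big)-f(u+s)\Big)K_k(t)\,dt .
\end{equation}
Every point $\zeta$ within distance $u$ of the segment from $u+s$ to $u+s+z/x$ lies in $[\re>0]$ and satisfies
\[
|f(\zeta)|\le(1+|s|+|z|+2u)^\ell\le L:=(2+2u)^\ell(1+|s|)^\ell|z|^\ell .
\]
By Cauchy's estimate, $|f'|\le L/u$ on the segment. The difference under the integral in \eqref{difference} thus has modulus at most $L\min\{2,|z|/(ux)\}$, and
\[
\|f(u+\cdot)-R_x^{\lambda,k}(f)(u+\cdot)\|_{\infty,\ell}
\le(2+2u)^\ell\int_\R\min\Big\{2,\frac{|z|}{ux}\Big\}|z|^\ell|K_k(t)|\,dt .
\]
The right side does not depend on $f$. By \eqref{moment} and dominated convergence it tends to $0$ as $x\to\infty$.
\end{proof}

\subsection{Speed of convergence -- a supplement}

The proof of Theorem~\ref{main} is complete. We close by showing that the theorem implies a sharp quantitative form of itself. The argument is of a kind familiar from the saturation theory of Fej\'er and Riesz means of Fourier series; see \cite{BN}.

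\begin{Prop}\label{rate}
Let $k>\ell\ge0$, and let $C$ be as in Theorem~\ref{main}(i). Then for all $f\in\Hl$ and $u,x>0$
\[
\|f(u+\cdot)-R_x^{\lambda,k}(f)(u+\cdot)\|_{\infty,\ell}\le\frac{(k+2)(1+2u)^\ell\,C}{ux}\,\|f\|_{\infty,\ell}.
\]
For every frequency, the order $1/x$ is best possible.
\end{Prop}

\begin{proof}
Write $Q_x^k=R_x^{\lambda,k}(f)$, and let a prime denote the derivative in $s$. Term by term one checks that
\[
Q_x^{k+1}=Q_x^k+\frac1x\,(Q_x^k)'\qquad\text{and}\qquad
\frac{\partial}{\partial x}Q_x^{k+1}=-\frac{k+1}{x^2}\,(Q_x^k)' ,
\]
where $Q_x^{k+1}$ is continuously differentiable in $x$ because $k>0$. By Theorem~\ref{main}(ii) we have $Q_y^{k+1}\to f$ pointwise on $[\re>0]$ as $y\to\infty$. Hence on this half-plane
\[
f-Q_x^k=\frac1x\,(Q_x^k)'-(k+1)\int_x^\infty(Q_y^k)'\,\frac{dy}{y^2}.
\]
Theorem~\ref{main}(i) and Cauchy's estimate on the circle of radius $u$ about $u+s$ give
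\[
|(Q_y^k)'(u+s)|\le\frac{C(1+2u)^\ell}{u}\,(1+|s|)^\ell\|f\|_{\infty,\ell},\qquad\re s>0,\ y>0,
\]
and the inequality follows. Finally, let $f(s)=e^{-\mu s}$ with $\mu$ a positive member of $\lambda$. For $x>\mu$ the norm of the error equals $e^{-\mu u}\big(1-(1-\mu/x)^k\big)$, which is asymptotic to $k\mu e^{-\mu u}/x$.
\end{proof}

\end{document}
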